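\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Non-vanishing of theta lifts]{A short proof of local-global
non-vanishing\\ for theta lifts from orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roberts and Takeda on the
non-vanishing of the global theta lift from $\OO(X)$ to $\Sp(n)$, where
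$\dim X=2n$. It needs no temperedness assumption, treats all places alike,
and uses no Siegel--Weil formula. The main point is that, if the lift is
zero, the Weyl symmetry of a spherical Eisenstein series forces a certain
entire function to have a double zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, $X$ a non-degenerate quadratic space over $F$ of
dimension $m=2n$, and $\sigma\cong\otimes\sigma_v$ an irreducible cuspidal
automorphic representation of $\OO(X,\A)$, realized in a space $V_\sigma$ of
cusp forms. Write $\Theta_n(V_\sigma)$ and $\theta_n(\sigma_v)$ for the global
and local theta lifts to the symplectic group $\Sp(n)$ of rank $n$. Roberts
\cite{Ro} showed that, under suitable hypotheses, the global lift is non-zero
as soon as all the local ones are, and Takeda \cite[Theorem 1.1]{T1} removed
his hypotheses at the infinite places. We will prove Takeda's theorem in the
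following stronger form.

\begin{thm}\label{T:main}
Let $S$ be a finite set of places which contains the infinite places, the
even places, and the places where $\sigma$ or the discriminant character of
$X$ is ramified. Suppose that
\begin{enumerate}
\item the standard $L$-function $L^S(s,\sigma)$ is non-zero or has a pole at
$s=1$;
\item $\theta_n(\sigma_v)\neq0$ for every $v\in S$.
\end{enumerate}
Then $\Theta_n(V_\sigma)\neq0$.
\end{thm}

In \cite{T1} it is assumed in addition that $L^S(s,\sigma)$ has no zero at
$s=2,\dots,n$, and that $\sigma_v$ is tempered at the finite places of $S$.
These assumptions are already known to be unnecessary, by the work of Gan,
Qiu and Takeda \cite{GQT} together with that of Yamana \cite{Y2}. So it is the
proof, and not the statement, which is new here.

There are two earlier methods. The first, which goes back to B\"ocherer and
Schulze-Pillot \cite{BS}, is that of \cite{Ro,T1,T2}. One passes to the first
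non-zero lift in the symplectic tower, determines the Langlands data of its
local components, and produces a pole of its zeta integral at each bad place.
The second is the Rallis inner product formula. In our range it rests on the
second term identity of the regularized Siegel--Weil formula, which is proved
by an induction that starts from the first term identity, in \cite{GT} for
translates of the spherical vector and in \cite{GQT} in general.

Our proof is closest to \cite{GT}, from which we take the idea of using only
translates of the spherical Siegel Eisenstein series of $\OO(m,m)$, and of
comparing them with Eisenstein series of other parabolic subgroups. However,
we regularize no theta integral and compute no inner product. We integrate
the normalized \emph{Borel} Eisenstein series against $\sigma\otimes\bar\sigma$.
This gives an entire function $\cZ$ on $\C^m$, invariant under permutations
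and sign changes. If the lift is zero, then $\cZ$ vanishes whenever
$0,1,\dots,n-1$ occur among the coordinates. By symmetry alone, $\cZ$ then has
a double zero at $(n,n-1,\dots,1-n)$, and this makes the doubling integral
vanish at the point corresponding to $L^S(1,\sigma)$. This observation takes
the place of the first and second term identities.

We quote four things: the basic theory of Eisenstein series, the basic theory
of the doubling integral (Proposition \ref{P:doubling}), the Langlands
quotient theorem, and a classical fact about the character $\det$
(Proposition \ref{P:det}). We do not use Howe duality, the tower property,
the Langlands data of local lifts, or the composition series of degenerate
principal series, nor any result of \cite{Ro,T1,T2,GT,GQT}.

Some further debts should be recorded. The normalized Borel series, and the
use of its symmetry to compare \emph{leading} terms of degenerate Eisenstein
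series, are found in Halawi and Segal \cite{HS}, who follow Ikeda \cite{Ik}.
Our Lemma \ref{L:local} is essentially known \cite{GQT,Y2}, and we deduce it
from Lemma \ref{L:quotient} by the dichotomy argument of Kudla and Rallis
\cite{KR2}. Lemma \ref{L:quotient} is a weak form of known structure theorems
(see \cite{Y1,SZ}), for which we give a direct proof valid over every local
field.

Section \ref{S:notation} fixes notation and states the quoted results on
doubling and on $\det$. In Section \ref{S:proof} we reduce the theorem to a
global and a local lemma, and then prove them in turn.

\section{Notations and preliminaries}\label{S:notation}

Put $G=\OO(X)$ and $[G]=G(F)\backslash G(\A)$. As usual $X$ is not the
hyperbolic plane, for which the integral defining the theta lift diverges.
Thus cusp forms on $G$ are rapidly decreasing. In the Weil representation,
$G$ acts on the Schwartz--Bruhat space $\Sw(X^n)$ through its linear action
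on $X^n$. Evaluating theta lifts at the identity of $\Sp(n,\A)$, we see that
$\Theta_n(V_\sigma)=0$ implies
\begin{equation}\label{E:zero}
 \int_{[G]}\sum_{x\in X(F)^n}\varphi(g^{-1}x)f(g)\,dg=0
 \qquad(\varphi\in\Sw(X(\A)^n),\ f\in V_\sigma).
\end{equation}

At an infinite place we work with Harish-Chandra modules, and
$\Sw_0(X(F_v)^k)$ denotes the space of polynomials times the Gaussian
attached to a fixed maximal compact subgroup of $G(F_v)$. At a finite place
$\Sw_0=\Sw$. If $\theta_n(\sigma_v)\neq0$, then $\sigma_v$ is a quotient of
$\Sw_0(X(F_v)^n)$. This and \eqref{E:zero} are all that we use of the
definition of theta lifts.

\begin{prop}\label{P:det}
For every place $v$, there is no non-zero $G(F_v)$-invariant linear form on
$\Sw_0(X(F_v)^{m-1})\otimes\det$.
\end{prop}

This is due to Rallis \cite[Appendix]{Ra} for finite $v$, to Przebinda
\cite{Pr} for $\R$, and to Adams and Barbasch \cite{AB} for $\C$. It can also
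be read from \cite{SZ}, with \cite{BaS} for the passage to Harish-Chandra
modules.

Let $Y=X\oplus X^-$, where $X^-$ is $X$ with the opposite form, and let
$H=\OO(Y)\supset G\times G$. Choose a basis $e_1,\dots,e_m$ of the diagonal in
$Y$, and extend it by $e_1^*,\dots,e_m^*$ to a hyperbolic basis. This basis
defines a maximal compact subgroup $K=\prod K_v$ of $H(\A)$. Let $P$ be the
stabilizer of the diagonal and $B$ the stabilizer of the flag
$\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_m\rangle$. Both lie
in $\SO(Y)$, and $H(\A)=B(\A)K$. Locally and globally we put
$I(s)=\Ind_P^H|\det|^s$, induction being normalized. Let
$\Phi^0_s=\otimes\Phi^0_{s,v}\in I(s)$ be the section equal to $1$ on $K$. For
a smooth compactly supported function $u$ on $H(\A)$ or $H(F_v)$, we write
$(u*\Phi)(h)=\int u(x)\Phi(hx)\,dx$.

We also need compact subgroups $K'_v\subset H(F_v)$ adapted to $G\times G$.
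For $v\notin S$, the representation $\sigma_v$ has a vector fixed by the
stabilizer of a lattice $\Lambda_v$ which is self-dual up to scaling the form,
and $K'_v$ is the stabilizer of $\Lambda_v\oplus\Lambda_v$. For infinite $v$,
it is the maximal compact subgroup attached to the product Gaussian on
$Y(F_v)$. At the remaining places $K'_v=K_v$. Then $K'_v=K_v$ for almost all
$v$, and $H(F_v)=P(F_v)K'_v$ for all $v$.

For a holomorphic section $\Phi_s$ of $I(s)$, for $f,f'\in V_\sigma$, and for
$\Re(s)$ large, the global and local doubling integrals are
\begin{align*}
 Z(\Phi_s,f,f')&=\int_{[G]\times[G]}\ \sum_{\gamma\in P(F)\backslash H(F)}
   \Phi_s(\gamma(g,g'))\,f(g)\overline{f'(g')}\,dg\,dg',\\
 Z_v(\Phi_{s,v},f_v,f'_v)&=\int_{G(F_v)}\Phi_{s,v}((g,1))\,
   \langle\sigma_v(g)f_v,f'_v\rangle\,dg.
\end{align*}
With the usual normalization of measures, they have the following properties.
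(See \cite{PSR,LR}, and for (3) also \cite[Theorem 5.2]{Y2}.)

\begin{prop}\label{P:doubling}\hfill
\begin{enumerate}
\item For factorizable data and $\Re(s)$ large, $Z=\prod_vZ_v$.
\item If $v\notin S$, $\Phi_{s,v}$ is $K'_v$-invariant, and $f_v$ is a
spherical unit vector, then
\[
 Z_v(\Phi_{s,v},f_v,f_v)=\Phi_{s,v}(1)\,
 \frac{L(s+\half,\sigma_v)}{\prod_{i=1}^n\zeta_v(2s+2i-1)}.
\]
\item For $K'_v$-finite holomorphic sections, $Z_v$ continues meromorphically.
There is an integer $r_v\geq0$ such that $(s-\half)^{r_v}Z_v$ is holomorphic
at $s=\half$ for all such data, and non-zero there for some.
\end{enumerate}
\end{prop}

\section{Non-vanishing of the theta lift}\label{S:proof}

The theorem is a consequence of the following two lemmas, which are proved in
the two subsections below.

\begin{lemma}\label{L:global}
Suppose $\Theta_n(V_\sigma)=0$. Then for all $u\in C_c^\infty(H(\A))$ and
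$f,f'\in V_\sigma$, the meromorphic continuation of $Z(u*\Phi^0_s,f,f')$ has a
zero at $s=\half$.
\end{lemma}

\begin{lemma}\label{L:local}
Suppose $v\in S$ and $\theta_n(\sigma_v)\neq0$. Then there are a left
$K'_v$-finite $u_v\in C_c^\infty(H(F_v))$ and $f_v,f'_v\in\sigma_v$ such that
$Z_v(u_v*\Phi^0_{s,v},f_v,f'_v)$ is non-zero or has a pole at $s=\half$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $v\in S$ take the data of Lemma \ref{L:local}. For $v\notin S$ let
$f_v=f'_v$ be a spherical unit vector, and let $u_v$ be the characteristic
function of $K'_v$ divided by its volume. Then
$c(s)=\prod_{v\notin S}(u_v*\Phi^0_{s,v})(1)$ has almost all its factors equal
to $1$, and it is entire and positive on $\R$. By Proposition
\ref{P:doubling},
\[
 Z(u*\Phi^0_s,f,f')=
 \frac{c(s)\,L^S(s+\half,\sigma)}{\prod_{i=1}^n\zeta^S(2s+2i-1)}
 \prod_{v\in S}Z_v(u_v*\Phi^0_{s,v},f_v,f'_v).
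\]
At $s=\half$ the denominator is finite and no other factor has a zero. Hence
$\Theta_n(V_\sigma)\neq0$ by Lemma \ref{L:global}.
\end{proof}

\subsection{Some lemmas on Eisenstein series}

Let $\xi(z)=\xi(1-z)$ be the completed zeta function of $F$, including the
power of the discriminant, and put
\[
 \eta(z)=(z^2-1)\,\xi(1+z).
\]
This function has a simple pole at $z=0$ and no other pole. It has a simple
zero at $z=1$, and no zero at any other integer.

For $b\in B$ let $b_i$ be the coefficient of $e_i$ in $be_i$. For
$\lambda\in\C^m$ put
\[
 \Psi_\lambda(bk)=\prod_{i=1}^m|b_i|^{\lambda_i+m-i}
 \qquad(b\in B(\A),\ k\in K).
\]
As $\alpha$ runs over the positive roots, $\langle\lambda,\alpha\rangle$ runs
over the $\lambda_i\pm\lambda_j$ with $i<j$. We define, by meromorphic
continuation,
\[
 E_\lambda(h)=d(\lambda)\sum_{\gamma\in B(F)\backslash H(F)}
 \Psi_\lambda(\gamma h),\qquad
 d(\lambda)=\prod_{\alpha>0}\eta(\langle\lambda,\alpha\rangle).
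\]
Let $W$ be the group of all permutations and sign changes of the coordinates
of $\C^m$. The next lemma is standard (cf.\ \cite[Proposition 1.7]{HS}), but
we recall the proof since the exact normalization matters.

\begin{lemma}\label{L:Borel}\hfill
\begin{enumerate}
\item $E_\lambda$ is entire and $W$-invariant in $\lambda$. It has moderate
growth, locally uniformly in $\lambda$.
\item Let $Q=MN\supset B$ be a parabolic subgroup of $\SO(Y)$, and $\rho_M$
half the sum of the positive roots of $M$. There is a constant $C\neq0$ such
that
\[
 E_{\mu+\rho_M}(h)=C\prod_{\alpha\text{ in }N}
 \eta(\langle\mu+\rho_M,\alpha\rangle)
 \sum_{\gamma\in Q(F)\backslash H(F)}\Psi_{\mu-\rho_M}(\gamma h)
\]
whenever $\mu$ is orthogonal to the roots of $M$ and
$\Re\langle\mu,\alpha\rangle$ is large for the roots $\alpha$ in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following facts from Langlands' theory
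\cite[I.3.4, I.4.10, IV.1]{MW}. A combination of Borel Eisenstein series is
determined by its constant term along $B$. Moreover it is holomorphic, with
locally uniform moderate growth, wherever that constant term is holomorphic.

(1) By the Gindikin--Karpelevich formula, the part of the sum with
$\gamma\in\SO(Y,F)$ has constant term
\[
 \sum_w\Psi_{w\lambda}\prod_{\alpha>0,\ w\alpha<0}
 \frac{\xi(\langle\lambda,\alpha\rangle)}{\xi(1+\langle\lambda,\alpha\rangle)},
\]
where $w$ runs over the Weyl group of $\SO(Y)$. The product equals
$d(w\lambda)/d(\lambda)$, because $\eta(-z)=(z^2-1)\xi(z)$. The other coset is
represented by the reflection exchanging $e_m$ and $e_m^*$, and contributes
the same series with $-\lambda_m$ in place of $\lambda_m$. This change does
not affect $d(\lambda)$. So the constant term of $E_\lambda$ is
$\sum_{w\in W}d(w\lambda)\Psi_{w\lambda}$, which is $W$-invariant. Its only
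possible poles are simple ones along the hyperplanes
$\langle\lambda,\alpha\rangle=0$. These do not occur, since a function
invariant under a reflection cannot have a simple pole along its mirror.

(2) Form the analogous normalized series on $M$. At the point $\rho_M$ its
constant term is $\sum_{w\in W_M}d_M(w\rho_M)\Psi_{w\rho_M}$. If $w$ keeps some
simple root positive, then $d_M(w\rho_M)$ contains the factor $\eta(1)=0$.
Only the longest element remains, so the series on $M$ is the non-zero
constant $C=d_M(-\rho_M)$. Now sum over $B(F)\backslash Q(F)$ first in the
definition of $E_\lambda$, and let $\lambda$ tend to $\mu+\rho_M$. The outer sum
converges uniformly, by the moderate growth of the series on $M$.
\end{proof}

The vanishing of the theta lift enters only through the next lemma.

\begin{lemma}\label{L:vanish}
Suppose $\Theta_n(V_\sigma)=0$, and let
$\lambda=(t_1,\dots,t_n,n-1,\dots,1,0)$ with $t\in\C^n$. Then
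\[
 \int_{[G]}E_\lambda((g,1)h)f(g)\,dg=0\qquad(h\in H(\A),\ f\in V_\sigma).
\]
\end{lemma}

\begin{proof}
First, \eqref{E:zero} holds for every Borel measurable $\varphi$ for which it
converges absolutely. Indeed, with $|f|$ in place of $f$, the left side of
\eqref{E:zero} defines a Radon measure on $X(\A)^n$. On the $L^1$-space of
this measure, the left side of \eqref{E:zero} is a continuous linear form, and
the Schwartz--Bruhat functions are dense. So it suffices to write the
Eisenstein series in the form $\sum_x\varphi(g^{-1}x)$ with such a $\varphi$.

Let $Q$ be the stabilizer in $\SO(Y)$ of the flag
$\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_n\rangle$. Its Levi
factor is $M=\GL(1)^n\times\SO(n,n)$, and $\lambda=\mu+\rho_M$ with
$\mu=(t,0,\dots,0)$. By analytic continuation in $t$ we may assume that Lemma
\ref{L:Borel}(2) applies, so that $E_\lambda$ is a multiple of the absolutely
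convergent series
\[
 E^Q(h)=\sum_{\gamma\in Q(F)\backslash H(F)}\Psi_{\mu-\rho_M}(\gamma h),
 \qquad \Psi_{\mu-\rho_M}(bk)=\prod_{i=1}^n|b_i|^{t_i+m-i}.
\]
Put $e=(e_1,\dots,e_n)\in Y^n$, and let the upper triangular group
$T_n\subset\GL(n)$ act on $Y^n$ from the right. For $h=bk$, the number
$|b_1\cdots b_i|^{-1}$ is the adelic norm of
$h^{-1}(e_1\wedge\dots\wedge e_i)$. Hence
$\Psi_{\mu-\rho_M}(h)=\psi(h^{-1}e)$ for a $T_n(F)$-invariant function $\psi$
on the homogeneous space $H(\A)e$. The discrete group $T_n(F)$ acts freely and
properly on this space. Choose a Borel fundamental domain, and let $\psi_0$ be
the function on $Y(\A)^n$ which equals $\psi$ on that domain and $0$ elsewhere.

By Witt's theorem $H(\A)e\cap Y(F)^n=H(F)e$. Since $Q(F)$ has index $2$ in
the stabilizer of the flag in $H(F)$, it follows that
$E^Q(h)=2\sum_{y\in Y(F)^n}\psi_0(h^{-1}y)$. Writing $y=(x,x')$, we get
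\[
 E^Q((g,1)h)=\sum_{x\in X(F)^n}\varphi(g^{-1}x),\qquad\text{where}\quad
 \varphi(x)=2\sum_{x'\in X(F)^n}\psi_0(h^{-1}(x,x')).
\]
(We put $\varphi(x)=0$ where the last sum is not absolutely convergent.) The
sum of the absolute values of all the terms is the series $E^Q$ for $\Re(t)$,
which has moderate growth. As $f$ decreases rapidly, \eqref{E:zero} converges
absolutely for this $\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:global}]
Put
\[
 \cZ(\lambda)=\int_{[G]\times[G]}(u*E_\lambda)((g,g'))\,
 f(g)\overline{f'(g')}\,dg\,dg'.
\]
This function is entire and $W$-invariant by Lemma \ref{L:Borel}(1). By Lemma
\ref{L:vanish} and this invariance, it vanishes at every point among whose
coordinates $0,1,\dots,n-1$ all occur up to sign. One such point is
\[
 \lambda^0=(n,\ n-1,\dots,1,\ 0,\ -1,\dots,-(n-1)).
\]
If we vary any one non-zero coordinate of $\lambda^0$, we still have such a
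point, so the corresponding partial derivative of $\cZ$ vanishes at
$\lambda^0$. The remaining partial derivative vanishes because $\cZ$ is even
in each coordinate. Thus $\cZ$ vanishes to order at least $2$ at $\lambda^0$.

Now apply Lemma \ref{L:Borel}(2) to $P$, with $\mu=(s,\dots,s)$. Then
$\Psi_{\mu-\rho_M}=\Phi^0_s$, and
$\lambda(s):=\mu+\rho_M=(s+\frac{m-1}2,\dots,s-\frac{m-1}2)$ satisfies
$\lambda(\half)=\lambda^0$. We obtain
\[
 \cZ(\lambda(s))=C\prod_{i<j}\eta\bigl(\lambda_i(s)+\lambda_j(s)\bigr)\cdot
 Z(u*\Phi^0_s,f,f').
\]
Among the pairs of coordinates of $\lambda^0$, exactly $n$ have sum $1$ and
exactly $n-1$ have sum $0$. So the product has a zero of order exactly $1$ at
$s=\half$. The left side vanishes there to order at least $2$, and the lemma
follows.
\end{proof}

\subsection{Some lemmas on local zeta integrals}

In this subsection we fix $v\in S$ and drop it from the notation. Thus $F$ is
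a local field, archimedean or not, and $G$, $H$, $X$, $Y$ stand for their
$F$-points.

We write $\times$ and $\rtimes$ for normalized parabolic induction to general
linear groups and to split full orthogonal groups. Let $1_r$ and $\det_r$ be
the trivial and determinant characters of $\OO(r,r)$. For integers $a\le b$,
let $[a,b]$ be the character $|\det|^{(a+b)/2}$ of $\GL(b-a+1)$, and put
$[a]=[a,a]$. Then $I(\half)=[1-n,n]\rtimes1_0$. We use three familiar rules.
\begin{enumerate}
\item[(a)] If $a<n$, then $[a,n]$ is a quotient of $[a+1,n]\times[a]$.
\item[(b)] If $a\le j\le n$, then $[j]\times[a,n]\cong[a,n]\times[j]$.
\item[(c)] $[-j]\rtimes1_0\cong[j]\rtimes1_0$.
\end{enumerate}
Rule (a) is integration of densities over projective space. Rule (c) holds
because the reflections in $\OO(1,1)$ invert $\SO(1,1)$. For (b), put
$N=n-a+2$ and $p=j-a+1$, so that $0<p<N$. Up to the twists
$|\det|^{(a+n\mp1)/2}$, the two sides are the spaces of smooth functions on
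$F^N-\{0\}$ homogeneous of degree $|\cdot|^{-p}$, and of those on the dual
space homogeneous of degree $|\cdot|^{p-N}$. These functions are locally
integrable, and they are exactly the distributions of those degrees which are
smooth away from $0$. So the Fourier transform gives the isomorphism.

\begin{lemma}\label{L:quotient}
Let $R\subset I(\half)$ be an $H$-submodule containing the line of
$K'$-fixed vectors. Then $I(\half)/R$ is a quotient of
$\Sw_0(Y^{n-1})\otimes\det$.
\end{lemma}

\begin{proof}
Put $\tau=[n-1]\times\dots\times[1]$, which is to be omitted if $n=1$. For
$1\le j<n$, rules (a), (c) and (b) show that $[-j,n]\rtimes1_0$ is a quotient
of
\[
 [1-j,n]\times[-j]\rtimes1_0\ \cong\ [1-j,n]\times[j]\rtimes1_0\ \cong\
 [j]\times[1-j,n]\rtimes1_0 .
\]
Applying this for $j=n-1,\dots,1$, we obtain a surjection
\begin{equation}\label{E:onto}
 \tau\times[0,n]\rtimes1_0\longrightarrow I(\half).
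\end{equation}

Next consider the split space of dimension $2n+2$. The contragredient of
$[0,n]\rtimes1_0$ is the space of functions of a maximal isotropic subspace
$L$, and that of $[1,n]\rtimes1_1$ is the space of functions of an isotropic
$n$-plane $U$. Each $U$ lies in exactly two maximal isotropic subspaces $L$
and $L'$, which are exchanged by a reflection. Send a function $D$ to
$U\mapsto D(L)+D(L')$. Any two maximal isotropic subspaces are joined by a
chain of such pairs, so the kernel of this map is spanned by the function
$hL_0\mapsto\det h$, where $L_0$ is a base point. Dualizing and inducing, we
get an exact sequence
\begin{equation}\label{E:exact}
 \tau\times[1,n]\rtimes1_1\longrightarrow\tau\times[0,n]\rtimes1_0
 \longrightarrow\tau\rtimes{\det}_{n+1}\longrightarrow0 .
\end{equation}

We claim that the first term is generated by a $K'$-fixed vector. By (b) and
(a), $[j]\times[j,n]$ is a quotient of $[j+1,n]\times[j]\times[j]$. Applying
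this for $j=1,\dots,n-1$, we see that the first term is a quotient of
\[
 [n]\times([n-1]\times[n-1])\times\dots\times([1]\times[1])\rtimes1_1 .
\]
Each $[j]\times[j]$ is irreducible and essentially tempered, so the
restriction of this representation to $\SO(Y)$ is a standard module. By the
Langlands quotient theorem \cite[Chapters IV and XI]{BW}, every proper
submodule is killed by the long intertwining integral, which converges
absolutely. That integral does not kill the positive $K'$-invariant function,
and the claim follows.

Hence the image of the first term of \eqref{E:exact} is carried into $R$ by
\eqref{E:onto}. So $I(\half)/R$ is a quotient of
$\tau\rtimes\det_{n+1}=(\tau\rtimes1_{n+1})\otimes\det$.

It remains to map $\Sw_0(Y^{n-1})$ onto $\tau\rtimes1_{n+1}$. We use a variant
of an integral of Kudla and Rallis \cite{KR1}. Put $e'=(e_1,\dots,e_{n-1})$,
and send $\varphi\in\Sw(Y^{n-1})$ to the function
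\[
 h\longmapsto\int_{T_{n-1}}\varphi(h^{-1}e'x)\prod_i|x_{ii}|^{m-i}
 \prod_{i\le j}dx_{ij}.
\]
The integral converges because $x\mapsto h^{-1}e'x$ is a linear injection. A
change of variables shows that this function transforms on the left by
$\prod_{i<n}|b_i|^{(n-i)+(m-i)}$ under the stabilizer of the flag defined by
$e'$. So it lies in $\tau\rtimes1_{n+1}$. Every smooth vector of
$\tau\rtimes1_{n+1}$ is obtained by this integral from a smooth compactly
supported function on the orbit $He'$. Such a function extends to an element
of $\Sw(Y^{n-1})$, since the orbit is a closed submanifold of the open set of
linearly independent tuples. Thus our $H$-map is onto. If $F$ is archimedean,
the map is continuous and $\Sw_0$ is dense and $K'$-stable, so by
admissibility $\Sw_0(Y^{n-1})$ maps onto the $K'$-finite vectors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:local}]
Let $R$ be the space of the $u*\Phi^0_{1/2}$ with $u\in C_c^\infty(H)$ left
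$K'$-finite. It is a submodule of $I(\half)$. Taking $u\ge0$ left
$K'$-invariant, we see that it contains the line of $K'$-fixed vectors. With
$r\geq0$ as in Proposition \ref{P:doubling}(3), put
\[
 \ell(\Phi_{1/2}\otimes f)=\lim_{s\to1/2}(s-\half)^rZ(\Phi_s,f,f'),
\]
where $f'$ is fixed so that this is not identically zero. The limit depends on
the section only through $\Phi_{1/2}$, because a holomorphic section vanishing
at $\half$ is divisible by $s-\half$. So $\ell$ is a non-zero linear form on
$I(\half)\otimes\sigma$, invariant under $G=G\times1$. It suffices to show
that $\ell$ is non-zero on $R\otimes\sigma$.

Suppose it is zero there. As $\sigma$ is a quotient of $\Sw_0(X^n)$, Lemma
\ref{L:quotient} allows us to pull $\ell$ back to a non-zero $G$-invariant
form on
\[
 \Sw_0(Y^{n-1})\otimes\det\otimes\,\Sw_0(X^n)\ \cong\
 \Sw_0(X^{2n-1})\otimes\det\otimes\,\Sw_0((X^-)^{n-1}).
\]
Here $G$ acts trivially on the last factor. Since $2n-1=m-1$, this contradicts
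Proposition \ref{P:det}.
\end{proof}

\end{document}
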